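\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Ex}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dd}{\mathrm d}
\newcommand{\pt}{\mathsf p}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}

\title{Multihamiltonian structures of hydrodynamic type\\ and varieties of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct pencils of compatible Poisson brackets of hydrodynamic type from a projective variety of minimal degree and a self-dual module supported on a divisor in it. The pencil of geodesically compatible metrics and the polynomial pencil of Ferapontov and Pavlov are the two extreme cases of the construction. Between them lie infinitely many new maximal pencils. For every number $n\ge 3$ of components we obtain three compatible brackets whose recursion operators generate the full matrix algebra and which do not come from geodesic equivalence. We also prove a converse. If a pencil contains three brackets with a non-constant irreducible nodal spectral curve of genus at least $n+2$, subject to one algebraic non-degeneracy condition, then the whole pencil is given by our construction. Such pencils are thus governed by the Del Pezzo--Bertini list: projective spaces, quadrics, rational normal scrolls and cones over the Veronese surface.
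\end{abstract}

{\bf MSC classes:} 37K10, 37K25, 53B20, 53D17, 14M12, 14N05

\tableofcontents

\section{Introduction}

Pairs of compatible Poisson brackets of hydrodynamic type depend on arbitrary functions and, in the generic case, are described by an integrable system \cite{Fer,Mokhov}. Much less is known about linear families of three or more brackets. Bolsinov, Konyaev and Matveev \cite{BKM2} studied two such families in $n$ components. The first, which we call the {\it geodesic pencil}, has dimension $(n+1)(n+2)/2$ and comes from the metrics geodesically equivalent to a flat one. The second is the {\it polynomial pencil} of Ferapontov and Pavlov \cite{FP}, of dimension $n+2$. Both are maximal, and \cite{BKM2} raises the question of which other maximal pencils exist, formulating it for the underlying Nijenhuis operators.

Konyaev \cite{Kon} determined the maximal Nijenhuis pencils that contain all constant symmetric matrices. Further multihamiltonian structures were studied in \cite{PT,BKM3,BMS}, for metrics that can be diagonalised simultaneously. At the opposite end are the pencils whose recursion operators have no common invariant subspace. As far as we know, for $n\ge3$ all previous examples of this kind lie in the geodesic pencil.

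We show that there are many others and that they are organised by classical projective geometry. Theorem \ref{thm:1} gives one polynomial formula that contains both pencils of \cite{BKM2}. Its input is a variety of minimal degree with a module over its coordinate ring. Theorem \ref{thm:2}, the main result, recovers the variety and the module from the pencil, under conditions that can be tested on three of its members at one point. Theorem \ref{thm:3} shows that every smooth surface of minimal degree $m\ge2$ occurs, with any sufficiently ample smooth curve on it as the support of the module. This gives infinitely many new maximal pencils.

We borrow several tools. The light cone model and the invariant scalar product used below are standard in conformal geometry \cite{BEG}. The term of our metric that is linear in the variables $\sigma_a$ is the Balinskii--Novikov metric of a commutative algebra \cite{BN}. For symmetric determinantal representations we follow Beauville \cite{Bea}.

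\section{Basic definitions and main results}

All manifolds and tensors are holomorphic. Real-analytic ones are included by complexification, and Theorem \ref{thm:1} applied to real data gives real metrics. ``General'' means ``outside a proper analytic subset''. Metrics $g=(g^{ij})$ are contravariant, $g^{-1}$ is the corresponding covariant tensor, and $\dd$ is the differential along the manifold. We sum over repeated Latin indices.

Let $M$ be a connected manifold of dimension $n\ge 2$. A {\it pencil} is a finite-dimensional vector space $V$ of symmetric tensors $g_v$ on $M$ such that the general $g_v$ is a metric of constant curvature $K(v)$, and both $K(v)$ and the contravariant Christoffel symbols $\Gamma^{ij}_k(v)=g_v^{is}\Gamma^j_{sk}(v)$ are linear in $v$. This is Poisson compatibility in the sense of \cite{BKM2}: the brackets of hydrodynamic type associated with the $g_v$ in \cite{DN,MF} are pairwise compatible. They are local when $K=0$. A {\it Casimir} of $g$ is a function $h$ with $\nabla \dd h=-Kh\,g^{-1}$. A three-dimensional pencil is called a {\it net}.

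We first describe the input of the construction. Let $V$ be a vector space, $S=\C[V]$, and $m,N\ge1$. A {\it datum} consists of the following two objects.
\begin{itemize}
\item[(D1)] A commutative associative graded $S$-algebra $\cY$ that is free with basis $1,z_1,\dots,z_{m-1}$, where $\deg z_a=1$. Thus
\begin{equation}\label{alg}
z_az_b=\gamma_{ab}^c(v)\,z_c+Q_{ab}(v)
\end{equation}
with linear forms $\gamma_{ab}^c$ and quadratic forms $Q_{ab}$. We require that the cone $\hat Y\subset V\times\C^{m-1}$ given by \eqref{alg} has $m$ distinct points $y_1,\dots,y_m$ over a general $v$.
\item[(D2)] Matrices $A,Z_a,q_{ab}$ of size $N\times N$, linear in $v$, such that $A$ and $Z_aA$ are symmetric, $\det A\not\equiv0$, and
\begin{equation}\label{mod}
Z_aZ_b=\gamma_{ab}^cZ_c+Q_{ab}\Id+A\,q_{ab}.
\end{equation}
\end{itemize}
The projective variety $Y=\PP(\hat Y)$ has degree $m$ and codimension $m-1$, that is, it has {\it minimal degree}. Condition (D2) makes the cokernel of $A$ a self-dual $\cY$-module.

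Put $n=N+m-2$ and take coordinates $x^1,\dots,x^{N-1},\sigma_1,\dots,\sigma_{m-1}$ on $\C^n$. Rows and columns of our matrices are numbered from $0$ to $N-1$. For a covector $p=p_i\dd x^i+p^a\dd\sigma_a$ set
$$
w=(1,x^1,\dots,x^{N-1})^\top,\qquad P=(-p_ix^i-2p^a\sigma_a,\ p_1,\dots,p_{N-1})^\top .
$$

\begin{Th}\label{thm:1}
For every datum, the tensors
\begin{equation}\label{metric}
g_v(p,p)=P^\top AP+2p^aP^\top Z_aw+p^ap^b\bigl(2\gamma_{ab}^c\sigma_c+w^\top q_{ab}w\bigr)
\end{equation}
form a pencil with $K(v)=-A^{00}(v)$. For general $v$, the algebraic functions $r_1,\dots,r_m$ defined by
$$
\sum_\alpha r_\alpha^2=-w^\top A^{-1}w,\qquad \sum_\alpha z_a(y_\alpha)r_\alpha^2=2\sigma_a-w^\top A^{-1}Z_aw
$$
are Casimirs of $g_v$.
\end{Th}

\begin{Ex}[$m=1$]
Here $Y=\PP(V)$ and
$g^{ij}=A^{ij}-A^{0i}x^j-A^{0j}x^i+A^{00}x^ix^j$. If $A$ runs over all symmetric matrices, this is the geodesic pencil \cite[Theorem 3]{BKM2}.
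\end{Ex}

\begin{Ex}[$N=1$]
Let $V$ be the space of polynomials $f(t)=v_0t^m+\dots+v_m$. Put $z_a=v_0t^a+\dots+v_{a-1}t$, where $f(t)=0$; this is the usual basis of the ring of a binary form \cite{BM}. Then $Y$ is a scroll, and we may take $A=v_0$, $Z_a=-v_a$. Let $u^1,\dots,u^n$ be the roots of $t^n-2\sigma_1t^{n-1}-\dots-2\sigma_n$. In these coordinates $g$ is diagonal, with $g^{ii}=4f(u^i)/\prod_{j\neq i}(u^i-u^j)$. This is the polynomial pencil.
\end{Ex}

\begin{Ex}[$m=2$]\label{ex:cl}
After a shift of $z=z_1$, the variety $Y$ is the quadric $z^2=Q(v)$. Condition (D2) then says that
$$
\begin{pmatrix}Z&-A\\ q&-Z^\top\end{pmatrix}\in\mathfrak{sp}(2N),\qquad \begin{pmatrix}Z&-A\\ q&-Z^\top\end{pmatrix}^2=Q(v)\Id .
$$
So these pencils come from symplectic {\it Clifford modules}. For instance, let $J,\Phi$ be constant symmetric $n\times n$ matrices with $J^2=\Id$, and put $\Pi=\Phi P+p^1w$. Then
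$$
g_v(p,p)=v_1\,P^\top JP+2v_2\,P^\top J\Pi+v_3\,\Pi^\top J\Pi
$$
is a pencil, with $Q=v_2^2-v_1v_3$.
\end{Ex}

To state the converse we need some invariants of a pencil at a point $\pt\in M$. Let $T=T_\pt M$ and $\chi(v)=\det g_v(\pt)$. The zero set $C_\pt\subset\PP(V)$ of $\chi$ is the {\it spectral hypersurface}. We assume that $\chi$ is irreducible. Then the recursion operators $g_vg_{v'}^{-1}$ have no common invariant subspace, so they generate the full matrix algebra.

The cokernel $F$ of $g:T^*\otimes S(-1)\to T\otimes S$ is a torsion-free module of rank one over $S/(\chi)$. Let $R=\bigoplus R_k$ be its ring of endomorphisms. Explicitly, $R_k$ consists of the matrices $B(v)$ of degree $k$ with $Bg=gB'$ for some polynomial matrix $B'$, taken modulo the matrices $gB''$. We identify such a $B$ with the function $f$ on $\{\chi=0\}$ defined by $\xi B=f\xi$, where the covector $\xi$ spans $\ker g_v$. Thus $R$ is a domain, finite and birational over $S/(\chi)$, and $V^*\subset R_1$.

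For each $j$ the matrix $B^j=(\Gamma^{ij}_k)$ satisfies $B^jg=g(B^j)^\top$, because the connection has no torsion. Put
$$
\lambda^j=-[B^j]\in R_1 .
$$
The non-tensorial part of $B^j$ has the form $gB''$, so $\lambda$ is a vector with components in $R_1$. Let $\Lambda\subset R_1$ be spanned by $V^*$ and the $\lambda^j$. The number $1+\dim\Lambda/V^*$ at a general point is the {\it degree} of the pencil. For the geodesic pencil $\lambda^j=A^{00}x^j-A^{0j}\in V^*$, so its subpencils with irreducible $\chi$ have degree one.

We call a net {\it regular at} $\pt$ if the following conditions hold.
\begin{itemize}
\item[(R1)] $\chi$ is irreducible, and $C_\pt$ is a nodal curve of geometric genus at least $n+2$.
\item[(R2)] $\dd\chi$ is not divisible by $\chi$, that is, the curve moves with the point.
\item[(R3)] Let $z_1,\dots,z_k\in R_1$ be linearly independent modulo $V^*$. If $\ell_az_a+q=0$ in $R_2$, with linear forms $\ell_a$ and a quadratic form $q$ on $V$, then all $\ell_a$ and $q$ vanish.
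\end{itemize}
The curve $C_\pt$ is a linear projection of a curve in $\PP(R_1^*)$, and (R3) says that no quadric contains both this curve and the centre of projection. A pencil is {\it regular} if it contains a net that is regular at some point.

\begin{Th}\label{thm:2}
Let $V$ be a regular pencil of degree $m$. Near a general point of $M$ there are coordinates in which $V$ is given by \eqref{metric}, for a datum with $N=n+2-m$ and irreducible $Y$.
\end{Th}

By the theorem of Del Pezzo and Bertini \cite{EH}, this $Y$ is a projective space, a quadric, a rational normal scroll, the Veronese surface, or a cone over one of these. Condition (R3) is automatic when the number of nodes is less than roughly $n^2/3$.

\begin{Cor}\label{cor:few}
Suppose that a pencil contains a net satisfying {\rm(R1)} and {\rm(R2)} at some point, and that the geometric genus of its spectral curve there exceeds $(n-2)(n-3)/6$. Then, near a general point, the pencil either lies in the geodesic pencil or comes from a Clifford module as in Example \ref{ex:cl}.
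\end{Cor}

The next theorem shows that all degrees occur. Recall that a theta characteristic on a smooth curve $D$ is a line bundle $\theta$ with $\theta^2=K_D$. Every such curve has one with $H^0(\theta)=0$, since its theta constants cannot all vanish.

\begin{Th}\label{thm:3}
Let $Y\subset\PP^{m+1}$ be a smooth non-degenerate surface of minimal degree $m\ge2$, with hyperplane class $H$. Let $D\subset Y$ be a smooth ample curve of degree $N\geq3$, and let $\theta$ be a theta characteristic on $D$ with $H^0(\theta)=0$. Then a general projection $\pi:Y\to\PP^2$ determines a datum whose pencil \eqref{metric} is a net of degree $m$ in $n=N+m-2$ components. Its general spectral curve is irreducible and nodal, and is the projection of a smooth curve in $|K_Y+2H+D|$. If $D+K_Y$ and $D+2K_Y$ are ample, the net is regular.
\end{Th}

Curves of bidegree $(1,n-1)$ on a quadric give, for every $n\ge3$, nets with irreducible spectral curve that do not lie in the geodesic pencil. If $N\ge4$, the three quadratic forms spanning $A$ have a common non-trivial zero. A basis of $\C^N$ can then be chosen so that $A^{00}\equiv0$, and all brackets of the net are local.

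\begin{Cor}\label{cor:max}
Every regular pencil is contained in a maximal pencil, which has the same degree and is given by \eqref{metric} near a general point. For every $m\ge2$ there are maximal pencils of degree $m$ for infinitely many $n$; for $m=2$ they exist for all $n\ge10$. None of them is the geodesic or the polynomial pencil.
\end{Cor}

\begin{Rem}
Theorem \ref{thm:2} does not classify all pencils. We make no claim about nets whose spectral curve is reducible, constant, of small genus or worse than nodal. We do not know whether (R3) can be omitted in general.
\end{Rem}

\section{Proof of Theorem \ref{thm:1}}

Fix $v$ such that $A$ is invertible and $y_1,\dots,y_m$ are distinct. In the next lemma the $Z_a$ are arbitrary numerical matrices with $Z_aA$ symmetric, and $q_{ab}$ is {\it defined} by \eqref{mod}. We will need this generality in Section \ref{sec:4}.

Consider $\C^N\times\C^m$ with coordinates $(w,r)$ and the constant contravariant metric $G=A\oplus\Id$. Put $z_0=1$, $Z_0=\Id$ and
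$$
s_a=\tfrac12w^\top A^{-1}Z_aw+\tfrac12\sum_\alpha z_a(y_\alpha)r_\alpha^2,\qquad a=0,\dots,m-1 .
$$
Let $M_v=\{s_0=0,\ w^0=1\}$ be the hyperplane section of the light cone, with the induced metric $g$. Denote by $H_a$ the Hessian of $s_a$ in the flat space, and put $\kappa_a=2A^{00}\sigma_a-(Z_aw)^0$.

\begin{Lemma}\label{lem:model}
The metric $g$ has constant curvature $-A^{00}$. The functions $x^i=w^i$ and $\sigma_a=s_a$ $(i,a\ge1)$ are local coordinates on $M_v$ exactly where all $r_\alpha\ne0$. In these coordinates $g$ is given by \eqref{metric}, and
\begin{gather}
\nabla\dd x^i=(A^{00}x^i-A^{0i})g^{-1},\quad \nabla\dd r_\alpha=A^{00}r_\alpha g^{-1},\quad \nabla\dd\sigma_a=H_a+\kappa_ag^{-1},\label{hess}\\
\begin{split}
\nabla_{gp}\,\dd\sigma_a={}&P^\top Z_a\dd w+p^b\bigl(\gamma_{ab}^c\dd\sigma_c+(q_{ab}w)^\top\dd w\bigr)\\ &-(AP+p^bZ_bw)^0\,\dd\sigma_a+\kappa_a\,p,
\end{split}\label{chr}\\
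g(\dd\log r_\alpha,\dd\sigma_a)=z_a(y_\alpha)+\kappa_a.\label{logr}
\end{gather}
\end{Lemma}

\begin{proof}
The normal space of $M_v$ is spanned by the position vector $X$ and by $e=\grad w^0$. Their scalar products are $(X,X)=0$, $(X,e)=1$, $(e,e)=A^{00}$. Hence the second fundamental form is $g^{-1}\otimes\nu$ with $\nu=A^{00}X-e$. The Gauss equation gives the curvature $(\nu,\nu)=-A^{00}$. The Hessian of the restriction of a function $f$ is its flat Hessian plus $\nu(f)g^{-1}$, which gives \eqref{hess}.

The matrix $\bigl(z_a(y_\alpha)\bigr)_{a\ge0}$ is invertible. So the Jacobian of $(w,r)\mapsto(w,s)$ is a non-zero multiple of $r_1\cdots r_m$, which proves the claim about coordinates.

The covector $\tilde p=P^\top\dd w+p^a\dd s_a$ restricts to $p$ and vanishes on $X$. Therefore
$$
g(p,p)=G(\tilde p,\tilde p),\qquad gp=G\tilde p-(AP+p^bZ_bw)^0X .
$$
The $w$-component of $G\,\dd s_a$ is $Z_aw$, and its $r_\alpha$-component is $z_a(y_\alpha)r_\alpha$. By \eqref{alg} and \eqref{mod},
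$$
H_a(G\,\dd s_b,\cdot)=\gamma_{ab}^c\dd s_c+Q_{ab}\dd s_0+(q_{ab}w)^\top\dd w .
$$
Evaluating on $X$ gives $G(\dd s_a,\dd s_b)=2\gamma_{ab}^cs_c+2Q_{ab}s_0+w^\top q_{ab}w$. Since $s_0=0$ on $M_v$, we obtain \eqref{metric}. We also have $H_a(X,\cdot)=\dd s_a$ and $H_a(G(P^\top \dd w),\cdot)=P^\top Z_a\dd w$, and \eqref{chr} follows from \eqref{hess}. Finally, the left-hand side of \eqref{logr} equals $G(\dd\log r_\alpha-\dd w^0,\dd s_a-2\sigma_a\dd w^0)=z_a(y_\alpha)+\kappa_a$.
\end{proof}

For a datum, $\nabla_{gp}\dd x^i$ and $\nabla_{gp}\dd\sigma_a$ are linear in $v$ by \eqref{hess} and \eqref{chr}. Up to sign, their components are the contravariant Christoffel symbols. The curvature $-A^{00}$ is linear too, and the $r_\alpha$ are Casimirs by \eqref{hess}. Theorem \ref{thm:1} is proved.

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

Let $V$ be a regular pencil. Write $\cC=\{\chi=0\}\subset M\times V$ and $\Sigma_v=\{\pt: (\pt,v)\in\cC\}$. We shrink $M$ to a neighbourhood of a general point whenever convenient. In particular, $R_1$ and $\Lambda$ will be holomorphic vector bundles.

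The plan is as follows. The curvature condition gives quadratic relations between the $\lambda^j$ (Lemma \ref{lem:ric}). These relations turn out to be independent of the point of $M$, and they define $Y$ (Lemma \ref{lem:Y}). The points of $Y$ then give enough Casimirs to reconstruct the model $M_v$.

\begin{Lemma}\label{lem:alg}
At a general point $\pt$, a general net in $V$ is regular, and the following holds.
\begin{itemize}
\item[\rm(a)] $\chi$ is irreducible and $R_0=\C$. For a net $V_0\subset V$ on which $\chi$ is irreducible, the restriction $R_1/V^*\to R_1(V_0)/V_0^*$ is injective. In particular, $\dim R_1/V^*\le n-2$.
\item[\rm(b)] Condition {\rm(R3)} holds for $V$.
\item[\rm(c)] The covectors $\xi$ span $T^*$. If $\eta\in T^*\otimes R_k$, $k\le2$, vanishes on $\ker\xi$ at general points of $C_\pt$, then $\eta=0$.
\item[\rm(d)] Outside a subset of codimension two in $C_\pt$, either $g_v$ has corank one, or it has corank two and $C_\pt$ has two smooth transversal branches. A homogeneous rational function belongs to $R$ if, outside such a subset, it is regular at the points of the first kind and on each branch at the points of the second kind.
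\end{itemize}
\end{Lemma}

\begin{proof}
Conditions (R1) and (R2) fail on analytic subsets of the space of pairs (point, net). Condition (R3) says that the linear system
$$
B_ig=gB_i'\quad(i=1,2,3),\qquad v_1B_1+v_2B_2+v_3B_3=gB''
$$
for matrices of linear forms has only the solutions $B_i=gS_i+\ell_i\Id$, with constant matrices $S_i$ and $\sum v_i\ell_i=0$. These form a space of fixed dimension $3n^2+3$. So (R3) also fails only on an analytic subset, and the first claim follows.

(a) The form $\chi$ is irreducible because its restriction to a net is. The finite-dimensional domain $R_0$ equals $\C$. Suppose that $B\in R_1$ restricts to a linear form on a hyperplane $\{\ell=0\}\supset V_0$. Subtracting a linear form and a matrix $gS$, we get $B=\ell B_0$ with $B_0$ constant. As $\ell$ does not divide $\chi$, we have $B_0\in R_0$, so $B\in V^*$. Induction along a flag from $V_0$ to $V$ gives injectivity. On the normalisation of a curve of degree $n$ we have $h^0(\mathcal O(1))\le n+1$, which gives the bound.

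(b) Restrict the relation to general nets and use (a).

(c) A vector annihilated by all $\xi$ is a torsion element of $F$, hence zero. For the second claim we may restrict to a general net. On the normalisation of its spectral curve, of genus $\mathsf g$, let $\mathcal F$ be the pull-back of the sheaf $F$ modulo torsion. Its dual is the line subbundle of $T^*\otimes\mathcal O$ spanned by $\xi$. The resolution of $F$ shows that $F(-1)$ has Euler characteristic zero, and $F$ is a subsheaf of finite colength in the direct image of $\mathcal F$. Hence $\deg\mathcal F\ge n+\mathsf g-1\ge2n+1$. So $\eta$ is a section of the line bundle $\mathcal F^{-1}(k)$ of negative degree.

(d) The first claim holds because general plane sections are nodal and the corank is at most the multiplicity. The module $F$ is Cohen--Macaulay, so it suffices to check that the function preserves $F$ in codimension one. At points of corank one $F$ is locally free on $C_\pt$. A torsion-free module of rank one over a node, if not free, is isomorphic to the normalisation.
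\end{proof}

For a vector field $u$ put
\begin{equation}\label{E}
E(u)^{ij}=g^{ik}\partial_ku^j+\Gamma^{ij}_ku^k+u^iu^j+Kg^{ij}.
\end{equation}
Where $g$ is non-degenerate, $E(u)=0$ means $\nabla_ku+\beta_ku+K\partial_k=0$ with $\beta=g^{-1}u$. Equivalently, $u=\grad\log r$ for a Casimir $r$.

\begin{Lemma}\label{lem:ric}
In local coordinates there are $\dot\lambda^j_k\in R_1$ with the following properties. For $X\in\ker\xi=T\Sigma_v$, the derivative of $\lambda^j$ along $X$ equals $X^k\dot\lambda^j_k$. Moreover,
\begin{equation}\label{ric}
g^{ik}\dot\lambda^j_k+\Gamma^{ij}_k\lambda^k+\lambda^i\lambda^j+Kg^{ij}=0\quad\text{in }R_2 .
\end{equation}
\end{Lemma}

\begin{proof}
We work near a point of $\cC$ of one of the two kinds in Lemma \ref{lem:alg}(d). Since $\pt$ is general, at a point of the second kind $\cC$ itself has two smooth transversal branches, and we choose one. Let $\varphi$ be a local equation of $\cC$, or of the chosen branch. We claim that there are a holomorphic covector $\xi$ and a holomorphic vector $e$ near the point such that, after multiplying $\varphi$ by a unit,
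\begin{equation}\label{xie}
g\xi=\varphi e,\qquad \xi(e)=1 .
\end{equation}
In corank one, take $\xi=\operatorname{adj}(g)e$ with a general $e$. In corank two, the kernel line extends holomorphically along the branch, because meromorphic maps from a manifold to a projective space are regular in codimension one. Extend a generator $\xi$ to a neighbourhood and write $g\xi=\varphi e$, $\chi=\varphi\psi$. On the branch, $\operatorname{adj}g=\mu\,\xi\otimes\xi$, where $\mu$ vanishes on the double locus. Jacobi's formula for the differential of $\det g$ gives $\psi=\mu\,\xi(e)$ on the branch. Since $\psi$ has a simple zero along the double locus, $\xi(e)\ne0$. In both cases a rescaling gives \eqref{xie}.

On $\{\varphi=0\}$ we have $\xi_i\Gamma^{ij}_k=-\lambda^j\xi_k$, so $\lambda$ is holomorphic there. From $\partial_kg^{ij}=-\Gamma^{ij}_k-\Gamma^{ji}_k$ and $g(\xi,\xi)=\varphi$ we get
\begin{equation}\label{dphi}
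\dd\varphi=2\xi(\lambda)\,\xi\quad\text{on }\{\varphi=0\}.
\end{equation}
By (R2), $\xi(\lambda)\ne0$ at general points. Near points of corank one,
\begin{equation}\label{polar}
g^{-1}=\frac{\xi\otimes\xi}{\varphi}+\text{holomorphic},\qquad \Gamma^j_{sk}=-\frac{\lambda^j\xi_s\xi_k}{\varphi}+\text{holomorphic}.
\end{equation}

Let $u$ be a holomorphic extension of $\lambda$ from $\{\varphi=0\}$. By \eqref{E}, $\xi_iE(u)^{ij}$ vanishes on $\{\varphi=0\}$, so $t^j=\xi_iE(u)^{ij}/\varphi$ is holomorphic. Consider
$$
W_k=\nabla_ku+\beta_ku+K\partial_k,\qquad \beta=g^{-1}u,
$$
that is, $W=g^{-1}E(u)$. By \eqref{polar}, $W$ is holomorphic near points of corank one, and $e^kW_k=t$ by \eqref{xie}. Since the curvature is constant and equal to $K$,
$$
\nabla_lW_k-\nabla_kW_l=\bigl(g^{-1}(W_l,\partial_k)-g^{-1}(W_k,\partial_l)\bigr)u+\beta_kW_l-\beta_lW_k .
$$
Multiply this identity by $\varphi$ and restrict it to $\varphi=0$, using \eqref{polar}. The left-hand side cancels the first term on the right, and we are left with $\xi(\lambda)(\xi_kW_l-\xi_lW_k)=0$. Hence $W_k=\xi_kt$ on $\{\varphi=0\}$. We define
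$$
\dot\lambda_k=\partial_ku-\tfrac23W_k=\partial_ku-\tfrac23\,\xi_kt\quad\text{on }\{\varphi=0\}.
$$
Replace $u$ by $u+\varphi u'$. By \eqref{dphi} and \eqref{polar}, on $\{\varphi=0\}$ this changes $\partial_ku$ by $2\xi(\lambda)\xi_ku'$ and $W_k$ by $3\xi(\lambda)\xi_ku'$. So the first expression for $\dot\lambda_k$ is independent of all choices, and it is homogeneous of degree one in $v$. The second expression is holomorphic on $\{\varphi=0\}$. By Lemma \ref{lem:alg}(d), $\dot\lambda^j_k\in R_1$. The two stated properties follow from $\dot\lambda_k=\partial_ku-\frac23\xi_kt$ and from $E(u)=gW=0$ on $\{\varphi=0\}$.
\end{proof}

Choose sections $z_1,\dots,z_{m-1}$ of $\Lambda$ that form a basis modulo $V^*$. Then
$$
\lambda=\lambda_0(v)+z_aU_a ,
$$
where the vector field $\lambda_0$ is linear in $v$, and the vector fields $U_a$ are linearly independent. Let $U^\perp\subset T^*M$ be their annihilator. It is non-zero by Lemma \ref{lem:alg}(a).

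\begin{Lemma}\label{lem:Y}
The $z_a$ can be chosen constant along the hypersurfaces $\Sigma_v$. They then satisfy \eqref{alg} with coefficients independent of $\pt$, and these relations define an algebra as in {\rm(D1)} with irreducible $Y$. For every $y\in\hat Y$ lying over $v$, the vector field
$$
\lambda(y)=\lambda_0(v)+z_a(y)U_a
$$
satisfies $E(\lambda(y))=0$ for the metric $g_v$.
\end{Lemma}

\begin{proof}
We first show that $\dot\lambda^j_k\in\Lambda$. Let $z'_1,z_2',\dots$ be a basis of $R_1$ modulo $\Lambda$, and write $\dot\lambda^j_k\equiv (M_s)^j_kz'_s$ modulo $\Lambda$. The part of \eqref{ric} that is skew in $i,j$ contains no products of the $\lambda$'s. It gives
$$
(gM_s^\top-M_sg)\,z_s'\equiv0\pmod{V^*\!\cdot\Lambda}.
$$
By (R3), $M_sg_v=g_vM_s^\top$ for all $v$. So $M_s\in R_0$, that is, $M_s=c_s\Id$. Now contract \eqref{ric} in the index $j$ with a non-zero $\zeta\in U^\perp$. As $\lambda(\zeta)\in V^*$, we get $c_s\,(g_v\zeta)\,z'_s\equiv0$ modulo $V^*\!\cdot\Lambda$. By (R3) again, $c_s=0$.

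The bundle $\Lambda$ is generated by $V^*$ and the $\lambda^j$. So for every section $z$ of $\Lambda$ there is $\mathcal Dz\in T^*\otimes\Lambda$ whose restriction to $\ker\xi$ is the derivative of $z$ along $\Sigma_v$. It is unique by Lemma \ref{lem:alg}(c). Thus $\mathcal D$ is a connection on $\Lambda$, and $V^*$ consists of parallel sections.

Let $\omega\in\bigwedge^2T^*\otimes\Lambda$ be the curvature of $\mathcal D$ applied to a section. Along $\Sigma_v$ the connection is ordinary differentiation of functions, so $\omega$ vanishes on $\ker\xi=\operatorname{im}g_v$. For each covector $\zeta$, Lemma \ref{lem:alg}(c) applied to $\omega(g\zeta,\cdot)$ shows that it is zero. So $g\omega=0$ in $R_2$. Write $\omega=\omega_0(v)+z_a\omega_a$. By (R3), $g_v\omega_0(v)=g_v\omega_a=0$ for all $v$, and therefore $\omega=0$. Hence $\mathcal D$ is flat, and we choose the $z_a$ parallel. Then $\dot\lambda_k=\partial_k\lambda_0+z_a\partial_kU_a$.

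Equation \eqref{ric} now shows that $U_a^iU_b^jz_az_b\in V^*\!\cdot\Lambda$. So \eqref{alg} holds in $R_2$, with coefficients that are unique by (R3) but may depend on $\pt$. Differentiating along $\Sigma_v$, we see that $\dd\gamma_{ab}^c\,z_c+\dd Q_{ab}$ vanishes on $\ker\xi$. By Lemma \ref{lem:alg}(c) and (R3), $\dd\gamma_{ab}^c=\dd Q_{ab}=0$.

Let $\hat Y$ be the Zariski closure of the image of the irreducible hypersurface $\cC$ under $(\pt,v)\mapsto(v,z)$. It is an irreducible cone. It dominates $V$ by (R2), and it lies in no hyperplane because the $z_a$ are independent modulo $V^*$. By \eqref{alg}, its coordinate ring $\cY$ is generated over $S$ by $1,z_1,\dots,z_{m-1}$. So $Y$ is finite over $\PP(V)$, has codimension $m-1$, and $\deg Y=\operatorname{rank}_S\cY\le m$. The degree of an irreducible non-degenerate projective variety exceeds its codimension. Hence the rank is $m$, the generators form a basis, and (D1) holds.

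Finally, reduce $E(\lambda(y))$ by means of \eqref{alg} to the form $\ell_az_a+q$. It vanishes in $R_2$ by \eqref{ric}, so $\ell_a=q=0$ by (R3).
\end{proof}

\begin{Lemma}\label{lem:x}
The bundle $U^\perp$ is spanned by the differentials of functions $x^1,\dots,x^{N-1}$ such that, for all $v$,
$$
\nabla\dd x^i=\mu^ig^{-1},\qquad\dd\mu^i=-K\dd x^i,\qquad\text{where }\mu^i=\lambda_0(x^i).
$$
\end{Lemma}

\begin{proof}
Let $\zeta$ be a section of $U^\perp$ and put $\mu(\zeta)=\zeta(\lambda_0)$. The matrix $\zeta_jB^j+\mu(\zeta)\Id$ is zero in $R_1$, so it equals $g$ times a matrix independent of $v$. This means that
$$
\nabla\zeta=\hat\nabla\zeta+\mu(\zeta)g^{-1},
$$
where $\hat\nabla\zeta$ does not depend on $v$. Differentiate the identity $\zeta(\lambda(y))=\mu(\zeta)$ and use $E(\lambda(y))=0$. We get $\partial_k\mu(\zeta)=(\hat\nabla_k\zeta)(\lambda(y))-K\zeta_k$ for all $y\in\hat Y$. Since $1,z_1,\dots,z_{m-1}$ are independent over $S$, it follows that
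$$
\hat\nabla_k\zeta\in U^\perp,\qquad \partial_k\mu(\zeta)=\mu(\hat\nabla_k\zeta)-K\zeta_k .
$$
So $\hat\nabla$ is a connection on $U^\perp$. These formulas give
$$
[\nabla_l,\nabla_k]\zeta=[\hat\nabla_l,\hat\nabla_k]\zeta+K\bigl(\zeta_k\,g^{-1}\partial_l-\zeta_l\,g^{-1}\partial_k\bigr).
$$
The last term is the full curvature term of $g$, so $\hat\nabla$ is flat. Its parallel sections have symmetric $\nabla\zeta$ and are therefore closed. They are the required $\dd x^i$, and their number is $n-m+1=N-1$.
\end{proof}

For general $v$, let $r_\alpha$ be a Casimir with $\grad\log r_\alpha=\lambda(y_\alpha)$. Put $w=(1,x^1,\dots,x^{N-1})^\top$.

\begin{Lemma}\label{lem:iso}
There is a symmetric matrix $A$, linear in $v$ and invertible for general $v$, such that for a suitable normalisation of the $r_\alpha$ the map $(w,r)$ is a local isometry of $(M,g_v)$ to $M_v$. Moreover, $g(\dd r_\alpha,\dd r_\beta)=\delta_{\alpha\beta}-Kr_\alpha r_\beta$.
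\end{Lemma}

\begin{proof}
Consider the functions $h$ with $\nabla\dd h=\mu_hg^{-1}$ and $\dd\mu_h=-K\dd h$. They include $1$, the $x^i$, and the $r_\alpha$, for which $\mu_{r_\alpha}=-Kr_\alpha$. Such a function is determined by $(h,\dd h,\mu_h)$ at one point, so they form a space $\mathcal T$ of dimension at most $n+2$. Differentiation shows that
\begin{equation}\label{form}
\langle h,h'\rangle=g(\dd h,\dd h')-h\mu_{h'}-h'\mu_h-Khh'
\end{equation}
is constant on $M$. Let $A$ be the Gram matrix of the components of $w$. It is linear in $v$. We have $\langle 1,r_\alpha\rangle=0$, and $\langle x^i,r_\alpha\rangle=0$ because $\lambda(y_\alpha)(x^i)=\mu^i$. Also
\begin{equation}\label{rr}
\langle r_\alpha,r_\beta\rangle=r_\alpha r_\beta\bigl(g^{-1}(\lambda(y_\alpha),\lambda(y_\beta))+K\bigr).
\end{equation}

Take a general point $(\pt,v)\in\cC$ and let $y_1$ be its image in $\hat Y$. Then $\lambda=\lambda(y_1)$ on $\Sigma_v$ near $\pt$. Contracting $E(\lambda(y_\alpha))=0$ with $\xi_i$ gives
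$$
\xi(\lambda(y_\alpha))\,\bigl(\lambda(y_\alpha)-\lambda(y_1)\bigr)=0\quad\text{on }\Sigma_v .
$$
For $\alpha\ne1$ the second factor is non-zero, so $\xi(\lambda(y_\alpha))=0$. By \eqref{dphi} and \eqref{polar}, $r_1$ is $\sqrt\varphi$ times a unit, and the other $r_\alpha$ are units. As $\varphi\to0$, the right-hand side of \eqref{rr} with $\beta=1$ tends to zero for $\alpha\neq1$ and to a non-zero limit for $\alpha=1$. Thus $r_1$ is non-null and orthogonal to the other $r_\alpha$.

The points $y_1$ obtained in this way fill an open subset of $\hat Y$. The last factor in \eqref{rr} is rational in $y_\alpha,y_\beta$, and $\hat Y$ is irreducible. So for general $v$ all $r_\alpha$ are non-null and mutually orthogonal. We normalise them to be orthonormal, which gives the formula for $g(\dd r_\alpha,\dd r_\beta)$.

The $N+m=n+2$ components of $(w,r)$ now form a basis of $\mathcal T$, with Gram matrix $A\oplus\Id$. The form \eqref{form} is non-degenerate in the variables $(h,\dd h,\mu_h)$, so $A$ is invertible. For the inverse form, the functional $h\mapsto h(\pt)$ is null, and the functionals $h\mapsto\partial_kh(\pt)$ have Gram matrix $g^{-1}$. In our basis this says that $(w,r)$ maps $M$ isometrically to $M_v$.
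\end{proof}

If $m=1$, the theorem follows from Lemma \ref{lem:model}. Let $m\ge2$ and put
$$
\rho_a=\tfrac12\sum_\alpha z_a(y_\alpha)r_\alpha^2 .
$$
By \eqref{rr}, $r_\alpha^2$ is a rational function of $y_\alpha$ of degree $-1$. So $\rho_a$ is rational in $v$ and homogeneous of degree zero. Lemma \ref{lem:iso} gives $\lambda(y_\beta)(\rho_a)=z_a(y_\beta)-2K\rho_a$ for all $\beta$, and hence $U_b(\rho_a)=\delta_{ab}$. Fix a general $v'\in V$ and set $\sigma_a=\rho_a(v')$. Then $(x,\sigma)$ are coordinates on $M$, $U_a=\partial/\partial\sigma_a$, and $f_a=\sigma_a-\rho_a$ depends only on $x$ and $v$.

\begin{Lemma}
The functions $f_a$ are polynomials in $x$ of degree at most two.
\end{Lemma}

\begin{proof}
Fix a general $x$, and let $\Theta(v)$ be the cubic form of third derivatives of $f_a$ in $x$. It is rational in $v$, of degree zero, and $\Theta(v')=0$. So it suffices to show that $\Theta$ has no poles.

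Along a null geodesic of $g_v$, the functions $x^i$ and $r_\alpha$ are affine in the parameter, so $\rho_a$ is quadratic. Therefore
\begin{equation}\label{null}
\Theta(v)(X,X,X)=(\nabla\nabla\dd\sigma_a)(X,X,X)\quad\text{whenever }g_v^{-1}(X,X)=0 .
\end{equation}
The right-hand side has poles only on $C_{(x,\sigma)}$. This irreducible hypersurface moves with $\sigma$, by \eqref{dphi} and because $\xi(U_a)\not\equiv0$ by Lemma \ref{lem:alg}(c). If $\Theta$ had a pole along an irreducible hypersurface, we could thus choose $\sigma$ so that $g_v$ is non-degenerate at its general point. By \eqref{null}, the leading coefficient of the pole would be a non-zero cubic form divisible by the quadratic form $g_v^{-1}$. This is impossible, since $g_v^{-1}$ is non-degenerate while $\Theta$ does not involve $\dd\sigma_1,\dots,\dd\sigma_{m-1}$.
\end{proof}

We can now write $f_a=\frac12w^\top A^{-1}Z_aw$ with $Z_aA$ symmetric, and define $q_{ab}$ by \eqref{mod}. Then $\sigma_a=s_a$, so all formulas of Lemma \ref{lem:model} hold on $M$. It remains to show that $Z_a$ and $q_{ab}$ are linear in $v$.

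By \eqref{logr}, $\kappa_a=\lambda_0(\sigma_a)$, so $(Z_aw)^0$ is linear in $v$. By \eqref{metric},
$$
g(\dd\sigma_a,\dd x^i)=(Z_aw)^i-x^i(Z_aw)^0+2\sigma_a(A^{00}x^i-A^{0i}),
$$
so the other components of $Z_aw$ are linear as well. This holds for all $x$, hence $Z_a$ is linear. The left-hand side of \eqref{chr} is linear in $v$, so $(q_{ab}w)^i$ is linear for $i\ge1$. Finally $q_{ab}^\top=q_{ba}$, so \eqref{metric} shows that $w^\top q_{ab}w$ is linear, and with it $(q_{ab}w)^0$. Thus (D2) holds, and Theorem \ref{thm:2} is proved.

\section{Proof of Theorem \ref{thm:3}}

We use the following standard facts \cite{EH}. The surface $Y$ is a rational normal scroll, possibly a quadric, or the Veronese surface. For every finite linear projection $\pi:Y\to\PP^2=\PP(V)$, the ring $\cY=\bigoplus H^0(Y,jH)$ satisfies (D1). The system $|K_Y+2H|$ has no base points, and $(K_Y+2H)\cdot H=m-2$.

Assume that $\pi$ is birational on $D$. The sheaf $\pi_*\theta$ has no cohomology and, by duality, carries a non-degenerate symmetric form with values in the dualising sheaf of the plane curve $\pi(D)$. By \cite[Theorem B and Proposition 1.11]{Bea}, the module $\mathcal G=\bigoplus_jH^0(D,\theta+(j+1)H)$ is therefore the cokernel of a symmetric $N\times N$ matrix $A$ of linear forms. In particular $\C^N=H^0(D,\theta+H)$.

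Lift the multiplication by $z_a$ on $\mathcal G$ to a linear matrix $Z_a$. Then \eqref{mod} holds with linear $q_{ab}$. Consider the pairing
$$
\mathcal G\times\mathcal G\to\operatorname{Frac}(S)/S,\qquad (w,w')=w^\top A^{-1}w' .
$$
It is $\cY$-bilinear, since $\pi$ is birational on $D$. So the skew part of $A^{-1}Z_a$ is polynomial of degree zero, that is, constant. We remove it by adding to $Z_a$ the product of $A$ and a constant matrix. This gives a datum.

Next we identify the spectral curves. For $w\in\C^N$ and $\sigma\in\C^{m-1}$ define an $S$-linear map $s:\cY\to\operatorname{Frac}(S)$ of degree $-1$ by
$$
s(1)=-\tfrac12w^\top A^{-1}w,\qquad s(z_a)=\sigma_a-\tfrac12w^\top A^{-1}Z_aw .
$$
By duality for $\pi$, the part of degree $j$ of $\operatorname{Hom}_S(\cY,S)$ is $H^0(Y,K_Y+(j+3)H)$. So $s$ is a rational section of $K_Y+2H$, and changing $\sigma$ adds to it an arbitrary regular section. Modulo $S$ we have $s(z)=-\frac12(w,zw)$, which vanishes on the ideal of $D$. Hence $s$ has at most a simple pole along $D$, and its residue is the value at $(w,w)$ of the isomorphism $(\theta+H)^{\otimes2}\to K_D+2H$ determined by the pairing. This isomorphism is unique up to a constant factor.

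Thus the zero curves $C'$ of the sections $s$ with $w\ne0$ are the members of $|K_Y+2H+D|$ that cut out on $D$ twice a divisor of $|\theta+H|$. This family is irreducible and does not depend on $\pi$. Its members have degree $m-2+N=n$.

Fix $w\ne0$ and vary $\sigma$. The resulting linear system has base points only at the zeros of $w$ on $D$. It contains the curves $D+\Delta$ with $\Delta\in|K_Y+2H|$, and a general such curve is smooth at these points. By Bertini's theorem the general $C'$ is smooth. It is ample, hence connected and irreducible. For general $\pi$ it maps birationally onto a nodal curve of degree $n$.

Now let $w^0=1$, so that $(w,\sigma)$ is a point $\pt\in\C^n$. For general $v$ we have $s(z)=\frac12\sum_\alpha z(y_\alpha)r_\alpha^2$, so $s$ vanishes at $y_\alpha$ exactly when $r_\alpha=0$. In that case $g_v(\pt)$ is degenerate by Lemma \ref{lem:model}. The family has no fixed components, so $\pi(C')\subset C_\pt$ for general $\pt$. Both curves have degree $n$, hence they coincide. In particular the pencil is a net, and (R2) holds at general points.

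Near a general point of $\{r_\alpha=0\}$ the form $H_a-z_a(y_\alpha)g^{-1}$ is holomorphic in $(x,\sigma)$, because the terms containing $\dd r_\alpha$ cancel. So \eqref{hess} gives
$$
\lambda(x^i)=A^{00}x^i-A^{0i},\qquad\lambda(\sigma_a)=z_a+\kappa_a\qquad\text{on }C' .
$$
Since $n>m$, the curve $C'$ lies in no hyperplane. Therefore the net has degree $m$.

Suppose finally that $D+K_Y$ and $D+2K_Y$ are ample. By adjunction, the genus $\mathsf g$ of $C'$ satisfies
$$
2\mathsf g-2=2n+C'\cdot(D+2K_Y)>2n ,
$$
which proves (R1). The class $C'-H=D+K_Y+H$ is ample, so $H^1(Y,H-C')=0$ by the Kodaira vanishing theorem. Hence $R_1\subset H^0(C',H)=H^0(Y,H)$. Moreover $H^0(Y,2H-C')=H^0(Y,-D-K_Y)=0$. So a relation as in (R3) holds on all of $Y$, and it is trivial because $\cY$ is free over $S$. Theorem \ref{thm:3} is proved.

\section{Proof of Corollaries \ref{cor:few} and \ref{cor:max}}

\begin{proof}[Proof of Corollary \ref{cor:few}]
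By Castelnuovo's bound \cite[Ch.~III, \S2]{ACGH}, an irreducible non-degenerate curve of degree $n$ in $\PP^r$, $r\ge4$, has geometric genus at most $(n-2)(n-3)/6$. Hence $\dim R_1\le4$ for the net. This bound persists at general points, by semicontinuity. Note that (R1) forces $n\ge6$.

Suppose that (R3) fails. As $C_\pt$ lies on no conic, there is a relation $\ell z+q=0$ with $z\notin V^*$ and $\ell\ne0$. The form $q$ is not divisible by $\ell$, so the scheme $\{\ell=q=0\}$ has length two. If a branch of $C_\pt$ meets the line $\{\ell=0\}$ with multiplicity $k$, then $q$ vanishes on this branch to order at least $k$. The branch is smooth, so the scheme has length at least $k$ at that point. At most two branches pass through any point, and therefore $n\le4$. This is a contradiction.

So the pencil is regular. By Lemma \ref{lem:alg}(a) its degree is $1$ or $2$, and Theorem \ref{thm:2} applies.
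\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
A pencil that contains a regular one is regular. By Theorem \ref{thm:2} its members are determined by the values of $A,Z_a,q_{ab},\gamma_{ab}^c$, so its dimension is bounded in terms of $n$. Hence a maximal one exists. Restriction to a regular net $V_0$ maps $\Lambda/V^*$ onto $\Lambda(V_0)/V_0^*$, and it is injective by Lemma \ref{lem:alg}(a). So the degree does not change.

Theorem \ref{thm:3} gives regular nets of degree $m$ for smooth $D\in|kH|$ with any large $k$. On the quadric it gives them for $D$ of bidegree $(a,b)$ with $a,b\ge5$, where $n=a+b$. The resulting maximal pencils have degree $m\ge2$ and irreducible $\chi$. The geodesic pencil has degree one, and for the polynomial pencil $\chi$ is a product of linear forms.
\end{proof}

\end{document}
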